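# Selection of the weak shock on wedges and cones in a stiff gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Supersonic flow past a sharp wedge or circular cone admits two steady attached shocks, and Prandtl conjectured that only the weak one occurs. For the wedge, Elling and Liu, and later Bae, Chen and Feldman, constructed one unsteady flow that produces the weak shock: the self-similar flow after an instantaneous start.

We study general unsteady potential flows, in any dimension, for stiff gases. These include polytropic gases with large exponent and covolume gases of any exponent, both at high Mach number. We assume that the flow is bounded and that the pressure behind the leading shock is bounded below. No symmetry, self-similarity, smallness or regularity of the shock is assumed.

If the disturbed region starts inside a cone narrower than the strong shock, then the shock attaches and stays close to the weak shock, at every scale down to the tip. This covers every body angle below detachment. The error tends to zero with the compressibility. If the disturbed region starts wider than the strong shock, or if the body angle exceeds the detachment angle, then the shock leaves the tip at a positive speed. The proof rests on an approximate comparison principle for the hyperbolic potential flow equation.

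## 1 Introduction

### 1.1 Background

A uniform supersonic stream can pass a wedge or circular cone of small half-angle in two steady ways, with a weak or with a strong shock attached to the tip. Both satisfy the entropy condition. Explaining why the weak one is observed is a problem going back to Prandtl [CF48].

Elling and Liu [EL08] answered it for one experiment: a wedge put into uniform motion instantaneously. They constructed a self-similar potential flow with the weak shock at the tip. They also described a broader picture, supported by computations. The weak shock should appear after a gradual start, and should survive large perturbations. The strong shock, when perturbed at infinity, should either turn into the weak shock or detach.

These statements concern flows that are not self-similar. Such flows solve a quasilinear hyperbolic equation in at least three variables, over infinite time, and may contain any number of secondary shocks. The elliptic methods of the self-similar theory do not apply to them.

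We prove this picture, up to a small error, when the density behind the leading shock is nearly constant. For a stiff pressure law that property follows from crude bounds on the flow. The mechanism is that conservation of mass and irrotationality then form a perturbation of the Hele-Shaw problem, which preserves order.

### 1.2 Main result

Let $n\ge2$, $x=(x_1,x')\in\mathbb R^n$ and $r=|x'|$. Fix a half-angle $\tau\in(0,\pi/2)$ and set $a=\cot\tau$. The gas occupies
$$\Omega=\{x_1<ar\},$$
the exterior of a wedge for $n=2$ and of a circular cone for $n=3$. The upstream velocity is $e_1$, and the upstream density is a fixed $\rho_I\in(0,1)$. The pressure law satisfies $p'>0$.

Write the velocity as $e_1-\nabla u$, and let $D=\partial_t+\partial_1$. A *flow* consists of a Lipschitz function $u$ and a bounded density $\rho>0$ on $(t_-,\infty)\times\overline\Omega$, for some $t_-<0$, such that
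$$Du=\tfrac12|\nabla u|^2+h(\rho)\quad\text{a.e.},\qquad h(\rho):=\int_{\rho_I}^\rho\frac{p'(s)}s\,ds,\tag{1.1}$$
and
$$\iint\rho\,(D\zeta-\nabla u\cdot\nabla\zeta)\,dx\,dt=0\tag{1.2}$$
for all Lipschitz $\zeta$ with compact support in $(t_-,\infty)\times\overline\Omega$. These are Bernoulli's law and conservation of mass with the slip condition.

The *disturbed region* is $S=\{u>0\}$, with time slices $S(t)$.

**Definition.** Let $K\ge1$. A flow is *$K$-bounded* if $u\ge0$, $u$ is $K$-Lipschitz in $(t,x)$, and $h(\rho)\ge1/K$ a.e. in $S$. Its *compressibility* is
$$\eta:=\operatorname*{ess\,sup}_S|\rho-1|.$$

The two steady shocks are explicit when the downstream density is $1$. Set $\mu=1-\rho_I$ and
$$F(b)=\mu\left[1+\frac{(n-1)\,b}{(1+b^2)^{n/2}}\int_b^a(1+s^2)^{\frac{n-2}2}\,ds\right],\qquad0\le b\le a.\tag{1.3}$$
The cone $x_1=br$ is a steady attached shock precisely when $F(b)=1$. Section 2.3 shows that there is a *detachment angle* $\tau_*$ such that this equation has two roots $b_s<b_w$ for $\tau<\tau_*$, a double root for $\tau=\tau_*$, and none for $\tau>\tau_*$. The root $b_s$ is the strong shock and $b_w$ is the weak shock.

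The weak-shock flow is $u=(V_{b_w})_+$, where $V_b$ is the explicit function, homogeneous of degree one, defined in Section 2.3. For the wedge,
$$V_b=\frac{\mu\,(x_1-br)}{1+b^2},\qquad\sin\tau_*=\frac{1-\rho_I}{1+\rho_I}.$$

**Theorem 1 (selection).** *Let $\tau<\tau_*$ and $b_s<b_0\le a$. There are $c,C,N>0$, depending only on $n,\tau,\rho_I,b_0$, with the following property. Let $0<\delta\le1$ and $d\ge0$. Suppose that a $K$-bounded flow satisfies $\eta\le(c\delta/K)^N$ and*
$$S(0)\subset\{x_1\ge b_0r-d\}.\tag{1.4}$$
*Then*
$$\big(V_{b_w}(x)-\delta|x|\big)_+\le u(t,x)\le\big(V_{b_w}(x)+\delta|x|\big)_+\qquad\text{for }t>Cd/\delta,\ |x|\le c_\delta t.\tag{1.5}$$
*Here $c_\delta>0$ depends only on $\delta,n,\tau,\rho_I,b_0$.*

The error in (1.5) vanishes at the tip. So after a finite time the shock is exactly attached, and in a linearly growing region it lies between the cones $x_1=(b_w\pm C\delta)r$. The velocity is also close to that of the weak-shock flow, in mean square at each scale (Remark 4.4).

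**Theorem 2 (detachment).** *Consider a $K$-bounded flow. Assume either that $\tau>\tau_*$, in which case set $b_0=a$ and $d=0$, or that $\tau\le\tau_*$ and*
$$S(0)\supset\{x\in\overline\Omega:x_1>b_0r+d\}\tag{1.6}$$
*for some $0<b_0<b_s$ and $d\ge0$. There are $c,C,N>0$, depending only on $n,\tau,\rho_I,b_0$, such that $\eta\le(c/K)^N$ implies*
$$S(t)\supset\{x\in\overline\Omega:|x|\le ct\}\qquad\text{for }t>Cd.$$

Thus, as $\eta\to0$, the strong shock is the threshold between attachment and detachment. For stiff gases the hypothesis on $\eta$ is automatic.

**Corollary 3.** *Fix $n,\tau,\rho_I,b_0,K,\delta$. Theorems 1 and 2 hold without a hypothesis on $\eta$ for*

1. *the polytropic gas $p=\rho^\gamma/\gamma$, for all sufficiently large $\gamma$;*
2. *the covolume gas $p=A\big(\rho/(1-\rho)\big)^\gamma$ with any $\gamma\ge1$, for all sufficiently large upstream Mach numbers $M_I=p'(\rho_I)^{-1/2}$.*

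*In the first case one may even take $K=\gamma^{1/(4N)}$ and $\delta=\gamma^{-1/(4N)}$.*

**Remark 1.1.** The earlier history of the body enters Theorem 1 only through (1.4). Suppose it has been accelerated from rest, in any manner, and the disturbance has reached only a bounded distance from it by time $0$. Then (1.4) holds with $b_0=a$. Condition (1.4) also allows large perturbations of the weak shock, including perturbations at infinity.

**Remark 1.2.** The results fall short of the full conjecture in three ways.

- They apply to all $K$-bounded flows, but we do not prove that such flows exist for general data. The steady shocks and the known self-similar wedge flows do belong to the class (Section 2.4).
- For a fixed gas, (1.5) holds down to a small positive $\delta$. We do not prove exact convergence.
- The ideal gas with $\gamma=7/5$ is not covered. In the polytropic case the Mach number $M_I=\rho_I^{-(\gamma-1)/2}$ grows with $\gamma$.

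### 1.3 Related work

The closest results are [EL08] and its extension by Bae, Chen and Feldman [BCF] to all wedge angles below detachment. Chen, Feldman and Xiang [CFX] proved that the shock in these flows is convex. Elling [Ell09, Ell11] proved instability and non-existence results for strong shocks within the self-similar class. These works do not need a stiff gas, but treat only planar self-similar flows.

For linearized stability of the weak shock on a wedge see [BT09]. For cones, stability under small steady perturbations is studied in [ChF, LWY]. We know of no earlier result that describes large, non-self-similar flows past a wedge or cone for all time.

Several ingredients come from elsewhere. Steady constant-density flows past wedges and cones are classical in hypersonic theory [HP59]. Hele-Shaw problems are known as stiff or congested limits of first-order models [MRS10, PQV14], and [ABP] treats a congestion limit of gas dynamics in one dimension. Our test functions are of the kind used for $L^1$ comparison in degenerate parabolic equations [Ott96]. The iteration over scales is modelled on improvement-of-flatness arguments [DeS11]. The new step is to use these tools on the hyperbolic equation itself, with errors that do not accumulate over time or over scales.

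### 1.4 Overview

Section 2 collects basic properties of flows and analyzes the conical shocks. Section 3 proves the comparison principle on a unit cylinder. Section 4 applies it at all scales and proves the theorems; the argument is outlined in Section 4.1. The proofs of the theorems use none of the results cited above.

### 1.5 Notation

We write $z_\pm=\max(\pm z,0)$ and $B=\{x\in\overline\Omega:|x|\le1\}$. The wall is $\Sigma=\partial\Omega$. Its outer unit normal $\nu=(e_1-a\nabla r)\sin\tau$ satisfies $\nu_1=\sin\tau$ and $x\cdot\nu=0$. The indicator function of $S$ is $\theta$.

Constants $c,C>0$ may change from line to line. They depend only on $n,\tau,\rho_I$ and on the parameters $b_0$ and $b_m$ (Section 4.2). We always assume $\eta\le\mu/2$.

## 2 Potential flow

### 2.1 Unsteady potential flow

The scaling
$$u\leftarrow R^{-1}u(Rt,Rx),\qquad\rho\leftarrow\rho(Rt,Rx)$$
preserves the equations, $K$ and $\eta$. The derivatives of $u$ vanish a.e. outside $S$, so (1.1) gives $\rho=\rho_I$ there.

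**Lemma 2.1.** *For a $K$-bounded flow and any test function $\zeta$ as in (1.2),*
$$\left|\iint(\mu\theta\,D\zeta-\nabla u\cdot\nabla\zeta)+\rho_I\nu_1\iint_\Sigma\zeta\right|\le C\eta K\iint\theta\,|\nabla_{t,x}\zeta|.\tag{2.1}$$

*Proof.* The divergence theorem gives $\iint D\zeta=\nu_1\iint_\Sigma\zeta$. Insert $|\rho-\rho_I-\mu\theta|\le\eta\theta$ and $|(\rho-1)\nabla u|\le\eta K\theta$ into (1.2). ∎

For $\eta=0$, (2.1) is the Hele-Shaw equation $\mu D\theta=\Delta u$ with a source on the wall.

**Lemma 2.2.** *Consider a $K$-bounded flow.*

1. *If $u(t,x)>0$, $s\ge0$ and $x+se_1\in\overline\Omega$, then $u(t+s,x+se_1)\ge u(t,x)+s/K$.*
2. *If $0<b\le a$, $d\ge0$ and $S(0)\subset\{x_1\ge br-d\}$, then $S(t)\subset\{x_1\ge br-d-CKt\}$ for $t\ge0$.*

*Proof.* 1. By (1.1), $Du\ge1/K$ a.e. in $S$. The segment from $x$ to $x+se_1$ lies in $\Omega$, except perhaps for its last point. By mollification, $u$ grows at rate at least $1/K$ along the corresponding space-time segment while it is positive. Hence it stays positive.

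2. Let $m=\rho-\rho_I$, so that $m\ge\mu\theta/2$. In $\Omega$ we have $m_t+\operatorname{div}j=0$, where $j=me_1-\rho\nabla u$ satisfies $|j|\le C'Km$. Therefore the integral of $m$ over the time slices of a backward cone of slope $C'K$ contained in $\Omega$ is nonincreasing.

By part 1, $m=0$ where $t<0$ and $x_1+|t|<br-d$. Now let $t\ge0$ and $x_1<br-d-CKt$, with $C$ large. The backward cone with vertex slightly later than $(t,x)$ stays away from the wall, and $m=0$ on its slices at slightly negative times. So $m=0$ a.e. near $(t,x)$, and $u(t,x)=0$. ∎

### 2.2 Stiff pressure laws

*Proof of Corollary 3 from Theorems 1 and 2.* By (1.1), $1/K\le h\le2K$ in $S$.

For the polytropic gas, $\rho^{\gamma-1}=\rho_I^{\gamma-1}+(\gamma-1)h$. For $\gamma\ge2$ this lies in $[1/K,2K\gamma]$, so
$$|\log\rho|\le\frac{\log(2K\gamma)}{\gamma-1}\quad\text{in }S.$$
Hence $\eta\to0$ as $\gamma\to\infty$. For the growing $K$ and shrinking $\delta$ in the statement, $\eta=O(\gamma^{-1}\log\gamma)$, whereas $(c\delta/K)^N=c^N\gamma^{-1/2}$.

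For the covolume gas, $\rho<1$ and $h\le p(\rho)/\rho_I\le A(1-\rho)^{-\gamma}/\rho_I$. So $\eta\le(AK/\rho_I)^{1/\gamma}$, and $A$ is a constant multiple of $M_I^{-2}$. ∎

### 2.3 Conical shocks

Let $0\le b\le a$ and $s=x_1/r$. Define $V_b$ on $\overline\Omega$ by
$$V_b=\frac{\mu\,(x_1-br)}{1+b^2}\quad\text{for }x_1\le br,\qquad V_b=rf(s)\quad\text{for }b\le s\le a,$$
where
$$(1+s^2)f''+(n-2)(f-sf')=0,\qquad f(b)=0,\quad f'(b)=\frac\mu{1+b^2}.\tag{2.2}$$
The differential equation says that $\Delta V_b=0$. The initial values make $V_b$ of class $C^1$ across $s=b$.

For $s\ge b$ we have $\partial_1V_b=f'$ and $\partial_rV_b=g:=f-sf'$. Since $g'=-sf''$, equation (2.2) integrates to
$$g=-A_b(1+s^2)^{\frac{n-2}2},\qquad f''=(n-2)A_b(1+s^2)^{\frac{n-4}2},\qquad A_b=\frac{\mu b}{(1+b^2)^{n/2}}.\tag{2.3}$$
The function $f'-sg$ equals $\mu$ at $s=b$ and has derivative $(n-1)A_b(1+s^2)^{(n-2)/2}$. Therefore
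$$\mu\le f'-sg\le F(b),\qquad\partial_\nu V_b=\nu_1F(b)\quad\text{on }\Sigma.\tag{2.4}$$
The slip condition is $\partial_\nu u=\nu_1$, which explains the equation $F(b)=1$.

**Lemma 2.3.** *Let $b,b'\in[0,a]$.*

1. *$|\nabla V_b|\le C$, $\partial_1V_b\ge c$, $|V_b-V_{b'}|\le C|b-b'|\,|x|$ and $V_0=\mu x_1$. In particular $V_b$ lies between $c(x_1-br)$ and $C(x_1-br)$.*
2. *$|\nabla V_b|^2\ge\mu\,\partial_1V_b$ a.e., with equality where $V_b\le0$.*
3. *If $\zeta\ge0$ is Lipschitz on $B$ and vanishes for $|x|=1$, then*
$$\int\nabla V_b\cdot\nabla\zeta\ge\nu_1F(b)\int_\Sigma\zeta.$$
*Equality holds if $\zeta$ vanishes where $V_b\le0$.*

*Proof.* Part 1 follows from (2.3) and $V_b=x\cdot\nabla V_b$.

The equality in part 2 is immediate; on $s=b$ it is the Rankine–Hugoniot relation for densities $\rho_I$ and $1$. For $s\ge b$, (2.4) gives
$$\big(f'^2+g^2-\mu f'\big)'=f''\big(2(f'-sg)-\mu\big)\ge0.$$

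For part 3, $V_b$ is harmonic where it is positive, equals a concave function where it is negative, and is $C^1$ across $s=b$. So it is superharmonic in $\Omega$. Integrate by parts and use (2.4). ∎

**Proposition 2.4.** *$F(0)=F(a)=\mu<1$, and $F'$ has exactly one zero in $[0,a]$. There is $\tau_*\in(0,\pi/2)$ such that $\max F-1$ has the sign of $\tau_*-\tau$.*

*Proof.* $F'(b)$ is a positive multiple of
$$\big(1-(n-1)b^2\big)\int_b^a(1+s^2)^{\frac{n-2}2}ds-b(1+b^2)^{n/2}.$$
This expression is positive at $b=0$ and strictly decreasing while $(n-1)b^2\le1$. It is negative when $(n-1)b^2\ge1$, and also at $b=a$. So it has exactly one zero.

By (1.3), $\max F$ is continuous and strictly increasing in $a$. It tends to $\mu$ as $a\to0$ and to $\infty$ as $a\to\infty$. ∎

For $\tau<\tau_*$ it follows that $F>1$ exactly on $(b_s,b_w)$, and that $F'(b_s)>0>F'(b_w)$.

### 2.4 Examples

This subsection is not used in the proofs of the theorems. Let $\tau<\tau_*$, and consider either limit in Corollary 3.

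A shock with upstream normal speed $z$ relative to the front has downstream density $\rho>\rho_I$ determined by
$$h(\rho)=\tfrac12z^2\big(1-\rho_I^2/\rho^2\big),\qquad\text{and then}\quad|\nabla u|=z(1-\rho_I/\rho).\tag{2.5}$$
The quotient $h(\rho)/(1-\rho_I^2/\rho^2)$ is increasing because $\rho^2p'(\rho)$ is. So, for $z$ in a compact subset of $(0,\infty)$ and a sufficiently stiff gas, (2.5) has a unique root. This root depends continuously on $z$ and tends to $1$ uniformly.

**Steady flows.** For a compressible conical flow $u=rf(s)$, the coefficient $1+s^2$ in (2.2) is replaced by $1+s^2-(1-f'+sg)^2/p'(\rho)$. The initial slope comes from (2.5) with $z=(1+b^2)^{-1/2}$.

For $b=b_s$ or $b_w$, the quantity $h=f'-\frac12(f'^2+g^2)$ is positive along the solution of (2.2). Indeed it is positive at $s=b$, and $h'=f''(1-f'+sg)\ge0$ by (2.4). Moreover $1/p'\to0$ locally uniformly in $h>0$. Hence the compressible solutions converge to $V_b$ for $b$ near either root.

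Since $F-1$ changes sign at both roots, there are steady compressible flows converging to $(V_{b_s})_+$ and $(V_{b_w})_+$. They are $K$-bounded with a fixed $K$. In Corollary 3, for fixed $\delta$, one may therefore compare with the weak shock of the actual gas.

**Self-similar flows.** Let $n=2$ and let $u=tU(x/t)$ be the polytropic flow of [BCF]. We use the following properties from [BCF, CFX], on one side of the wedge:

- The shock is a convex $C^1$ curve from the tip. It starts with the slope of the weak shock and ends as a straight shock parallel to the wall, at some distance $y_R$.
- Behind the shock, $U$ is $C^1$ and nondecreasing in the direction along the wall away from the tip.
- Outside a bounded elliptic region the flow consists of constant states.

By (2.5), $y_R\le C$ for large $\gamma$. Convexity then gives $\sin\tau\le z\le1+y_R$ on the shock, so $h\ge c$ and $|\nabla u|\le C$ there. In the elliptic region, reflected across the wall, the density has no interior minimum and velocity components have no interior extremum [EL08, Sections 3.2, 3.3]. So these bounds hold throughout $S$.

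Finally, monotonicity along the wall gives $u_t=U-(x/t)\cdot\nabla U\le Cy_R$, and (1.1) gives $u_t\ge-C$. These flows are thus $K$-bounded on $t>0$, with $K$ independent of large $\gamma$.

## 3 Comparison principle

### 3.1 Barriers

Fix a $K$-bounded flow and $0<\sigma\le1/K$. Let $Q=[t_0,t_1]\times B$, where $t_0\ge0$ and $\sigma\le t_1-t_0\le2$. We call the part of $Q$ where $|x|\ge\frac12$ the *shell*.

**Definition 3.1.** A $\sigma^{-1}$-Lipschitz function $W$ on $Q$ is an *upper* (sign $+$) or *lower* (sign $-$) *$\sigma$-barrier* if the following conditions hold.

**(B1)** For each $t$, and each Lipschitz $\zeta\ge0$ on $B$ that vanishes where $|x|=1$ or $W(t,x)\le0$,
$$\pm\left(\int\nabla W\cdot\nabla\zeta-\nu_1\int_\Sigma\zeta\right)\ge\sigma\int\zeta.$$

**(B2)** $\pm\big(\mu DW-|\nabla W|^2\big)\ge0$ a.e. in $\{0<W<\sigma\}$.

**(B3, upper)** $u\le(W-\sigma)_+$ in the shell, and $W\ge\sigma$ on $\Sigma$. For $t$ near $t_0$, $W\ge\sigma$ wherever $u>0$.

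**(B3, lower)** $u\ge W$ in the shell. For $t$ near $t_0$, $u>0$ wherever $W>0$.

At the initial time only the disturbed regions are ordered, and not the potentials. This is why (1.4) and (1.6) place no condition on the initial velocity.

### 3.2 Comparison

**Proposition 3.2.** *Assume $\eta\le c\,\sigma^{4n+9}$, with $c$ sufficiently small. On $[t_0,t_1-\sigma]\times B$ we have $u\le(W+\sigma)_+$ for each upper $\sigma$-barrier, and $u\ge W-\sigma$ for each lower $\sigma$-barrier.*

*Proof.* Set
$$H(z)=\min(1,z_+/\sigma),\qquad w(t)=(t_1-t)\min\big(1,(t-t_0)/\ell\big).$$
Here $\ell>0$ is so small that the initial condition in (B3) holds on $[t_0,t_0+\ell]$.

We use test functions that equal $w\psi$ on $S$, where $0\le\psi\le1$ and $|\nabla_{t,x}\psi|\le2\sigma^{-2}$. Since $\int|w'|\le4$, the right-hand side of (2.1) is at most $C\eta\sigma^{-3}$, uniformly in $\ell$.

**Upper barrier: integral estimate.** Let
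$$\psi=1-H(W-u),\qquad\psi_0=1-H(W),\qquad\psi_1=\psi-\psi_0\ge0.$$
The function $\psi_1$ vanishes where $u=0$, where $W\le0$, and in the shell. On $\Sigma$ we have $\psi_0=0$.

Apply (2.1) to $\zeta=w\chi\psi$, where $\chi(x)$ is a cutoff equal to $1$ for $|x|\le\frac12$ and to $0$ for $|x|\ge1$. In the shell, $\psi$ vanishes both on $S$ and on $\Sigma$. So $\chi$ drops out of every term.

Since $\psi_1$ and its derivatives vanish a.e. outside $S$,
$$\theta D(w\psi)=D(w\psi_1)+\theta\psi_0w'-\theta wH'(W)DW.$$
By (B3), $\theta\psi_0=0$ for $t\le t_0+\ell$, so $\theta\psi_0w'=-\theta\psi_0$. Hence
$$\iint\theta D(w\psi)=\nu_1\iint_\Sigma w\psi_1-\iint\theta\psi_0-\iint\theta wH'(W)DW.\tag{3.1}$$
For the gradient term, use $\nabla u\cdot\nabla(W-u)\le\nabla W\cdot\nabla(W-u)$ on $S$:
$$-\nabla u\cdot\nabla\psi\le\theta\,\nabla W\cdot\nabla H(W-u)=-\nabla W\cdot\nabla\psi_1+\theta H'(W)|\nabla W|^2.\tag{3.2}$$
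Insert (3.1) and (3.2) into (2.1). As $\mu+\rho_I=1$,
$$\mu\iint\theta\psi_0+\int w\left(\int\nabla W\cdot\nabla\psi_1-\nu_1\int_\Sigma\psi_1\right)dt+\iint\theta wH'(W)\big(\mu DW-|\nabla W|^2\big)\le C\eta\sigma^{-3}.$$
The third term is nonnegative by (B2). The second is at least $\sigma\iint w\psi_1$ by (B1). Where $u>W_+$ we have $\theta\psi_0+\psi_1=1$. Letting $\ell\to0$ gives
$$\iint_{\{u>W_+\}}(t_1-t)\le C\eta\sigma^{-4}.\tag{3.3}$$

**Upper barrier: pointwise estimate.** Suppose that $u>(W+\sigma)_+$ at a point $(t,x)$ with $t\le t_1-\sigma$. Then $|x|<\frac12$. Follow the segment $(t+s,x+se_1)$ until $s=\sigma^2/8$ or until it meets $\Sigma$, whichever comes first.

By Lemma 2.2, $u$ increases along the segment, while $W$ changes by less than $\sigma/2$. So $u>W+\sigma/2$ at the endpoint. If the endpoint is on $\Sigma$, then $W>0$ there. Otherwise $u\ge\sigma^2/(8K)\ge\sigma^3/8$ there. In both cases
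$$u-W_+\ge\sigma^3/8\quad\text{at the endpoint.}$$

It follows that $u>W_+$ within distance $\sigma^4/16$ of the endpoint. The part of this ball inside $Q$ has measure at least $c\sigma^{4(n+1)}$, and $t_1-t\ge\sigma/2$ on it. Then (3.3) gives $\sigma^{4n+5}\le C\eta\sigma^{-4}$, contrary to the assumption.

**Lower barrier.** Now let $\psi=H(W-u)$, which vanishes in the shell and where $W\le0$. Apply (2.1) to $\zeta=w\psi$. Outside $S$, $\psi=H(W)$. By (B3), $(1-\theta)H(W)w'\le0$. Therefore
$$\theta D(w\psi)=D(w\psi)-(1-\theta)D\big(wH(W)\big)\ge D(w\psi)-(1-\theta)wH'(W)DW.$$
Moreover
$$-\nabla u\cdot\nabla\psi=-\nabla W\cdot\nabla\psi+H'(W-u)|\nabla(W-u)|^2\ge-\nabla W\cdot\nabla\psi+(1-\theta)H'(W)|\nabla W|^2.$$
So (2.1) yields
$$\int w\left(\nu_1\int_\Sigma\psi-\int\nabla W\cdot\nabla\psi\right)dt+\iint(1-\theta)wH'(W)\big(|\nabla W|^2-\mu DW\big)\le C\eta\sigma^{-3}.$$
Using (B1) and (B2) and letting $\ell\to0$, we get $\iint(t_1-t)\psi\le C\eta\sigma^{-4}$.

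If $u<W-\sigma$ at a point with $t\le t_1-\sigma$, then $\psi\ge\frac12$ within distance $\sigma^2/4$ of it. This gives $\sigma^{2n+3}\le C\eta\sigma^{-4}$, again a contradiction. ∎

## 4 Control of the flow

### 4.1 Approach

Each use of Proposition 3.2 loses an error proportional to the size of the cylinder. To reach the tip we need infinitely many cylinders of decreasing size, so the error must be reduced at each step.

For $b_s<b<b_w$, a slightly smaller multiple of $V_b$ satisfies the conditions of an upper barrier at the shock and the wall, with room to spare. For $b$ outside $[b_s,b_w]$, a slightly larger multiple satisfies those of a lower barrier. We spend this room on a correction that grows faster than linearly. The correction absorbs the old error in the shell and is negligible near the tip.

The room also lets us change $b$ a little in each step. Upper and lower barriers can then be moved toward $b_w$ from both sides, which gives Theorem 1. A lower barrier with $b<b_s$ can be moved toward $b=0$ and then off the tip, which gives Theorem 2.

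### 4.2 Parameters

Fix $b_m\in(0,a]$ and consider only $b\in[b_m,a]$. Set
$$c_0=\frac{b_m}{2\sqrt{1+b_m^2}},\qquad\alpha=\frac{c_0}{2(n+1)},\qquad\omega(x)=|x|^\alpha\big(x_1-c_0|x|\big).$$
In $B$ we have $|\nabla\omega|\le C$ and
$$-\Delta\omega\ge\big(c_0(n-1)-\alpha(\alpha+n)\big)|x|^{\alpha-1}\ge c_0/2,$$
while $\partial_\nu\omega=|x|^\alpha\nu_1\ge0$ on $\Sigma$. So, for $\zeta$ as in part 3 of Lemma 2.3,
$$\int\nabla\omega\cdot\nabla\zeta\ge\frac{c_0}2\int\zeta.\tag{4.1}$$
On the cone $\{x_1\ge br\}$ we have $x_1\ge2c_0|x|$, and each $x\in\overline\Omega$ is within distance $C(V_b)_-$ of this cone. Hence
$$c_0|x|^{1+\alpha}-C(V_b)_-\le\omega\le|x|^{1+\alpha}\quad\text{in }B.\tag{4.2}$$

Upper and lower bounds are treated together, using the signs $+$ and $-$. Let $\omega^+=\omega$ and $\omega^-=\max(\omega,0)$. Take $\beta\in(0,\frac12]$ and $0<\varepsilon\le c\beta$, with $c$ sufficiently small, and set $\lambda=1\mp\beta$.

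Call $b$ *admissible* if $\pm(\lambda F(b)-1)\ge0$. Define the estimate $E(b,R,t)$, required for all $x\in\overline\Omega$ with $|x|\le R$, and the initial condition $I(b,d)$ as follows.

| Sign | $E(b,R,t)$ | $I(b,d)$ |
|---|---|---|
| $+$ | $u(t,x)\le(\lambda V_b(x)+\varepsilon R)_+$ | $S(0)\subset\{x_1\ge br-d\}$ |
| $-$ | $u(t,x)\ge\lambda V_b(x)-\varepsilon R$ | $S(0)\supset\{x\in\overline\Omega:x_1>br+d\}$ |

By Lemmas 2.2 and 2.3, $I(b,d)$ implies for $t\ge0$:
$$(+)\quad u>0\ \Rightarrow\ (V_b)_-\le C(d+Kt);\qquad\quad(-)\quad V_b>C(d+t)\ \Rightarrow\ u>0.\tag{4.3}$$

The barriers in Sections 4.3 and 4.4 have the form
$$W=\lambda V_b\pm\big(\kappa\,\omega^\pm+k(t)\big),\qquad b\text{ admissible},\quad\kappa c_0/2\ge\sigma,\quad k\ge\sigma.\tag{4.4}$$
For the sign $-$, $W>0$ implies $V_b>0$, and there $\omega^-=\omega$. So for both signs (B1) follows from Lemma 2.3 and (4.1). For the sign $+$, (4.2) gives $W\ge\sigma$ wherever $V_b\ge0$, in particular on $\Sigma$.

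### 4.3 Passing to a smaller scale

**Lemma 4.1.** *There are constants $q\in(0,\frac12]$ and $C_0$ with the following property. Let $\sigma\le\min(c\varepsilon,1/K)$ and $\eta\le c\sigma^{4n+9}$. Let $|b-b'|\le\varepsilon$ with $b'$ admissible, and let $t_*\ge0$, $R>0$. Assume $E(b,R,t)$ for*
$$\max(0,t_*-R)\le t\le t_*+\sigma R.$$
*If $t_*<R$, assume also that $I(b',d)$ holds and $R>C_0d/\varepsilon$. Then $E(b',qR,t_*)$ holds.*

*Proof.* Scale to $R=1$; this replaces $d$ by $d/R$. On the given time interval consider
$$W=\lambda V_{b'}\pm\Big(\kappa\,\omega^\pm+\kappa(t-t_*)^2+\tfrac12\varepsilon q\Big),\qquad\kappa=C_1\varepsilon.$$
We choose $C_1$ large below, and then $q$ with $C_1q^\alpha\le\frac14$. The constant in $\varepsilon\le c\beta$ is chosen afterwards, so that $\kappa/\beta$ is small. Then $W$ has the form (4.4).

*Condition (B2).* For the sign $+$, $W<\sigma$ implies $V_{b'}<0$. There, by Lemma 2.3,
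$$\mu DW-|\nabla W|^2\ge\lambda\beta|\nabla V_{b'}|^2-C\kappa\ge0.$$
For the sign $-$, the same lemma gives $|\nabla W|^2-\mu DW\ge\lambda\beta|\nabla V_{b'}|^2-C\kappa\ge0$ a.e.

*Condition (B3).* We claim that
$$\pm(W-u)\ge\kappa\big(c_0|x|^{1+\alpha}+(t-t_*)^2\big)-C\varepsilon\tag{4.5}$$
on $\{u>0\}$ for the sign $+$, and on $\{W>0\}$ for the sign $-$. In the first case $E(b,1,t)$ gives $u\le\lambda V_b+\varepsilon$ and $(V_b)_-\le2\varepsilon$. In the second case $u\ge\lambda V_b-\varepsilon$ and $V_{b'}>0$. In both cases (4.5) follows from (4.2) and $|V_b-V_{b'}|\le C\varepsilon$, with $C$ independent of $C_1$ since $\kappa\le1$.

For $C_1$ large, the right-hand side of (4.5) is at least $\varepsilon$ in the shell and for $t\le t_*-\frac12$. This proves (B3), except for the initial condition when $t_*<1$.

In that case $t_0=0$, and we use (4.3). For the sign $+$, where $u>0$,
$$W\ge\tfrac12\varepsilon q-C(d/R+Kt).$$
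For the sign $-$, $W>0$ implies $V_{b'}>\varepsilon q/4$. If $C_0$ is large and $t$ is near $0$, the initial condition follows for both signs.

*Conclusion.* Proposition 3.2 applies at time $t_*$. For $|x|\le q$ the total error is at most
$$\kappa q^{1+\alpha}+\tfrac12\varepsilon q+\sigma\le\varepsilon q.\qquad∎$$

### 4.4 Large scales

To start the iteration we need an estimate at scales much larger than the elapsed time. There the position of the shock is known from (4.3), but the potential is only known to be $K$-Lipschitz.

**Proposition 4.2.** *There are $c,N>0$ such that the following holds if $\eta\le(c\varepsilon/K)^N$. If $b$ is admissible and $I(b,d)$ holds, then $E(b,R,t)$ holds for all $t\ge0$ and $R>C_0d/\varepsilon$.*

*Proof.* **Short times.** Let $C_2$, and then $C_3$, be large constants. Set
$$M=C_2K,\qquad\varrho=\Big(\frac\varepsilon{4M}\Big)^{1/\alpha},\qquad\sigma_1=\frac\varepsilon{8C_3M^2},\qquad\sigma=c\,\sigma_1\varrho.$$
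Since $\sigma$ is bounded below by a power of $c\varepsilon/K$, we can choose $N$ so that $\eta\le c\sigma^{4n+9}$.

Rescale by a very large factor, so that $d$ is replaced by an arbitrarily small $d'$. On $[0,2\sigma_1\varrho]\times B$ consider
$$W=\lambda V_b\pm\Big(M\omega^\pm+C_3M^2t+\tfrac12\varepsilon\varrho\Big).$$
This has the form (4.4) and is $\sigma^{-1}$-Lipschitz. Since $|\nabla W|\le CM$, condition (B2) holds a.e. for $C_3$ large.

We check (B3). For the sign $+$, (4.2) and (4.3) show that where $u>0$,
$$W\ge Mc_0|x|^{1+\alpha}-CM(d'+Kt)+C_3M^2t+\tfrac12\varepsilon\varrho\ge Mc_0|x|^{1+\alpha}+\tfrac14\varepsilon\varrho.$$
Also $u(t,-e_1)=0$ by (4.3), so $u\le2K$ in $B$. Thus (B3) holds once $C_2c_0\ge8$.

For the sign $-$, $W>0$ implies $V_b>\varepsilon\varrho/4$, and hence $u>0$ for $t$ near $0$. It also implies $Mc_0|x|^{1+\alpha}<\lambda V_b\le C$, which is impossible in the shell if $C_2$ is large. So (B3) holds again.

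Apply Proposition 3.2. For $t\le\sigma_1\varrho$ and $|x|\le\varrho$, the error is at most
$$M\varrho^{1+\alpha}+C_3M^2\sigma_1\varrho+\tfrac12\varepsilon\varrho+\sigma\le\varepsilon\varrho.$$
In the original variables this says that, for all sufficiently large $R'$,
$$E(b,R',t)\quad\text{holds for }0\le t\le\sigma_1R'.$$

**All times.** Given $R>C_0d/\varepsilon$, take $R'=q^{-j}R$ with $j$ large. Apply Lemma 4.1 $j$ times, with $b'=b$. The step from scale $q^iR'$ to scale $q^{i+1}R'$ shortens the time interval by $\sigma q^iR'$. The total loss is at most $2\sigma R'\le\sigma_1R'/2$. So $E(b,R,t)$ holds for $0\le t\le\sigma_1q^{-j}R/2$. Let $j\to\infty$. ∎

**Proposition 4.3.** *Assume $\eta\le(c\varepsilon/K)^N$ and $I(b_0,d)$. Assume that every $b$ in the closed interval between $b_0$ and $b_1$ is admissible. Then*
$$E(b_1,q^iR,t)\quad\text{holds for all }R>C_0d/\varepsilon,\quad t\ge2R,\quad i\ge J:=\lceil a/\varepsilon\rceil.$$

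*Proof.* By Proposition 4.2, $E(b_0,R,t)$ holds for all $t\ge0$. Choose admissible $b^{(i)}$ with $b^{(0)}=b_0$, with $|b^{(i+1)}-b^{(i)}|\le\varepsilon$, and with $b^{(i)}=b_1$ for $i\ge J$.

If $E(b^{(i)},q^iR,t)$ holds for all $t\ge T_i\ge0$, then Lemma 4.1 gives $E(b^{(i+1)},q^{i+1}R,t)$ for all $t\ge T_i+q^iR$. Since $\sum q^iR\le2R$, the claim follows by induction. ∎

### 4.5 Selection of the weak shock

*Proof of Theorem 1.* Decreasing $b_0$ weakens (1.4), so we may assume $b_s<b_0<b_w$. Set $b_m=b_0$. By Proposition 2.4, for small $\beta$ we have
$$(1-\beta)F\ge1\quad\text{on }[b_0,\,b_w-C\beta],\qquad(1+\beta)F\le1\quad\text{on }[b_w+C\beta,\,a].$$

Take $\varepsilon=c\beta$ and apply Proposition 4.3 twice. With the sign $+$, go from $b_0$ to $b_w-C\beta$; the initial condition is (1.4). With the sign $-$, go from $a$ to $b_w+C\beta$; the initial condition $I(a,0)$ is vacuous.

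Let $t>2C_0d/\varepsilon$ and $R=t/2$. For $0<|x|\le q^JR$, choose $i\ge J$ with $q^{i+1}R<|x|\le q^iR$. The two estimates at scale $q^iR$ give
$$(1+\beta)V_{b_w+C\beta}-\frac\varepsilon q|x|\le u\le\Big((1-\beta)V_{b_w-C\beta}+\frac\varepsilon q|x|\Big)_+.$$
By Lemma 2.3 and $u\ge0$, this is (1.5) with $C\beta$ in place of $\delta$. It extends to $x=0$ by continuity. Take $\beta=c\delta$ and $c_\delta=q^J/2$. ∎

**Remark 4.4.** Write $V=V_{b_w}$. If (1.5) holds on $[t-2R,t+2R]\times2RB$, then the mean of $|\nabla u-\nabla V_+|^2$ over $[t-R,t+R]\times RB$ is at most $CK^2\delta$.

To see this, scale to $R=1$. Let $\chi$ be a cutoff between the two cylinders, and set
$$\zeta=\chi\big((u-3\delta)_+-(V-3\delta)_+\big).$$
Both $u$ and $V$ are positive on the support of $\zeta$. By (2.1), the harmonicity of $V$ there and $F(b_w)=1$,
$$\Big|\iint\nabla(u-V)\cdot\nabla\zeta\Big|\le C\eta K^2.$$
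The terms containing $\nabla\chi$ are $O(K\delta)$. Where $V>5\delta$ we have $\zeta=\chi(u-V)$, and where $V<-5\delta$ we have $u=0$. The remaining set has measure $O(\delta)$. Since $\eta\le\delta$, the claim follows.

### 4.6 Detachment

*Proof of Theorem 2.* We use the sign $-$. In both cases of the theorem, $I(b_0,d)$ holds and $F<1$ on $[0,b_0]$. Fix $\beta$ such that $\lambda=1+\beta$ satisfies $\lambda F\le1$ on $[0,b_0]$. In particular $\lambda\mu\le1$.

Let $\kappa=c\beta$, with $c$ small and depending only on $n,\tau,\rho_I$. Next choose $b_m\in(0,b_0]$ so small that $\lambda|V_{b_m}-\mu x_1|\le\kappa|x|/32$. Finally choose $\varepsilon\le\kappa/32$ as in Section 4.2.

Let $t_*>3C_0d/\varepsilon$ and $R=t_*/3$. Apply Proposition 4.3 with $b_1=b_m$, and rescale so that $q^JR=1$. We keep the name $t_*$ for the rescaled time. Together with $u\ge0$, the proposition gives
$$u\ge\lambda\mu(x_1)_+-\kappa/16\qquad\text{on }[t_*-1,\infty)\times B.\tag{4.6}$$

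Let $\sigma=c\kappa/K$. On $[t_*-1,t_*+\sigma]\times B$ consider
$$W=\big(1+\tfrac\beta2\big)\mu x_1+\kappa\big(nx_1^2-r^2\big)-\kappa(t-t_*)^2+\frac\kappa8.$$
We have $\Delta W=2\kappa$, and on $\Sigma$,
$$\partial_\nu W\le\big(1+\tfrac\beta2\big)\mu\nu_1+C\kappa\le\nu_1.$$
This gives (B1). Condition (B2) holds because $|\nabla W|^2-\mu DW\ge\beta\mu^2/2-C\kappa\ge0$.

For (B3), note that $nx_1^2-r^2\le(n+1)|x_1|-|x|^2$ in $B$, and that $(n+1)\kappa\le\beta\mu/2$. Hence
$$W\le\lambda\mu(x_1)_+-\kappa|x|^2-\kappa(t-t_*)^2+\frac\kappa8.$$
By (4.6), $W<u$ in the shell and for $t\le t_*-\frac12$.

So $W$ is a lower $\sigma$-barrier, and Proposition 3.2 yields
$$u(t_*,x)\ge\frac\kappa8-C|x|-\sigma>0\qquad\text{for }|x|\le c\kappa.$$
In the original variables this ball has radius $c\kappa q^Jt_*/3$. ∎
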